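\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\i}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kE}{\mathcal E}
\newcommand{\kL}{\mathcal L}
\newcommand{\kO}{\mathcal O}
\newcommand{\kR}{\mathcal R}
\newcommand{\kS}{\mathcal S}
\newcommand{\kU}{\mathcal U}
\newcommand{\kV}{\mathcal V}
\newcommand{\kW}{\mathcal W}
\newcommand{\kZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal exponent for symplectic slow manifolds}
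\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For analytic Hamiltonian slow-fast systems with finitely or infinitely many fast degrees of freedom, Kristiansen and Wulff constructed a symplectic slow manifold with error $\kO(\e^{-c/\epsilon})$ for some $c>0$. Under the same hypotheses we obtain, over any compact set of slow variables, every exponent $c<c_*$. Here $c_*$ is an exit time computed from the complexified reduced flow and the spectrum of the normal linearization. An example shows that $c_*$ cannot be increased. No non-resonance condition is needed. The error of our manifold also vanishes to order $\mathrm{const}/\epsilon$ at every equilibrium. It therefore obeys the bounds $\kO((\epsilon\|W\|)^n)$, with $W$ the slow vector field, that MacKay conjectured. We show that his stronger bound $\kO(\e^{-c/(\epsilon\|W\|)})$ can fail for every smooth slow manifold.
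\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

Many conservative models couple a slow motion to fast oscillations. Examples are balanced flow and gravity waves in the atmosphere, and a mechanical system attached to a stiff elastic medium. One would like to remove the oscillations by restricting the system to a manifold on which they are not excited. Fenichel's theory \cite{Fen} does not apply to oscillatory normal motion, and in general such a manifold is only almost invariant. For analytic systems its error is exponentially small in the ratio of the time scales, so the accuracy of the reduction is governed by the constant in the exponent.

This paper identifies that constant for Hamiltonian systems with any number of fast degrees of freedom, including semilinear PDEs. It also determines how fast the error can be made to vanish at equilibria.

\subsection{Slow-fast systems and the error field}
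Consider
\begin{equation}\label{e.sys}
\dot w=\epsilon W(w,z),\qquad \dot z=Z(w,z),\qquad 0<\epsilon\ll1 .
\end{equation}
A graph $z=\zeta(w)$ is invariant exactly when its \emph{error field}
\begin{equation}\label{e.E}
E_\zeta(w)=Z(w,\zeta(w))-\epsilon D\zeta(w)\,W(w,\zeta(w))
\end{equation}
vanishes. The first approximation is the critical manifold $z=\zeta_0(w)$, on which $Z=0$. It carries the reduced vector field $X(w)=W(w,\zeta_0(w))$ and the normal linearization $\Lambda(w)=\partial_zZ(w,\zeta_0(w))$. We assume that $\Lambda(w)$ is invertible.

\subsection{Exponentially accurate slow manifolds}
Neishtadt \cite{Nei87} obtained $E_\zeta=\kO(\e^{-c/\epsilon})$ for analytic systems in finite dimensions. In the Hamiltonian case one also wants the manifold to become $\{z=0\}$ after a symplectic transformation. Gelfreich and Lerman \cite{GL} achieved this for one fast degree of freedom. Kristiansen and Wulff \cite[Theorem 2.1]{KW} did so for arbitrarily many, allowing the fast equation to be a semilinear evolution equation. Theirs is the result that we improve. In these papers $c$ is an unspecified constant produced by Cauchy estimates. Later work includes the Gevrey and summability results of De Maesschalck and Kenens \cite{DK}, and the stability results of Burby and Hirvijoki \cite{BH} for periodic fast motion.

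MacKay \cite{Mac} conjectured that the error should be much smaller where the slow vector field is small. In the formulation given in \cite{KW}, it should be $\kO((\epsilon\|W\|)^n)$ for every $n$, and ultimately $\kO(\e^{-c/(\epsilon\|W\|)})$. In \cite[Appendix A]{KW} one factor $\|W\|$ is obtained for general systems, and an example shows that the manifolds produced by MacKay's iteration violate the conjecture for $n>1$. That example has an exactly invariant slow manifold. It therefore leaves open whether another construction satisfies the conjectured bounds.

\subsection{The size of the exponent}
When there is a single fast phase, the exponent is known to be governed by the slow motion in complex time. Treschev \cite{Tre} proved this for averaging. Neishtadt \cite{Nei00} and Su \cite{Su} proved it for the change of the adiabatic invariant. For the Lorenz--Krishnamurthy model, which has one fast oscillator, Vanneste \cite{Van04,Van08} computed the exponentially small terms by asymptotic methods. Continuous averaging extends to several constant Diophantine frequencies \cite{PT}, but $1/\epsilon$ is then replaced by a fractional power. We know of no sharp exponent for slow manifolds in the generality of \cite{KW}, where the frequencies may be infinite in number, may depend on $w$, and may be resonant.

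\subsection{Improving the estimates}
Let $\Omega$ be the complex domain of the slow variables. We consider the differential inclusion
\[
\frac{\d w}{\d s}\in\conv\bigl(\{0\}\cup\spec\Lambda(w)^{-1}\bigr)\,X(w),
\]
and we let $c_*$ be the time that its solutions need to leave $\Omega$ from a given compact set. Our main result, Theorem \ref{t.main}, gives for every $c<c_*$ a symplectic slow manifold over that set whose error is at most a constant times
\[
\e^{-c/\epsilon}\min(1,\|W\|)^{b/\epsilon},\qquad b>0 .
\]
In Section \ref{s.opt} we show by examples that the theorem fails for $c>c_*$, and that the order of vanishing cannot grow faster than $1/\epsilon$. So MacKay's first bound can always be achieved, and his second cannot.

The proof has three parts. The first is a new iterative step. If $\Lambda=\lambda$ is a number and $X$ is constant, the linearized invariance equation $E+\lambda\eta-\epsilon D\eta\,X=0$ is solved, up to a relative error $\e^{-T}$, by
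\[
\eta(w)=-\lambda^{-1}\int_0^T\e^{-s}E(w+\epsilon s\lambda^{-1}X)\,\d s .
\]
This formula uses $E$ only on a segment in the direction $\lambda^{-1}X$. Incomplete Laplace integrals are a classical tool, and Ramis and Sch\"afke \cite{RS} applied them to one-phase averaging. We use the integral as a single step of an iteration, and we replace $\lambda^{-1}$ by $\Lambda(w)^{-1}$ through a resolvent integral. The resolvent costs a constant factor in each step. For $T$ large but fixed, this is negligible against the gain $\e^{-T}$. No eigenvalues have to be separated, so resonances play no role.

In the second part we treat the slow velocity as an independent variable and solve the invariance equation to order $b/\epsilon$ in that variable. This is related to the optimally truncated Taylor expansions of Iooss and Lombardi \cite{IL} at one equilibrium, but it needs no information about the set of equilibria. In the third part we straighten the resulting graph by one Hamiltonian flow, in place of the sequence of generating functions used in \cite{KW}.

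\section{Sharp estimates for symplectic slow manifolds}\label{s.result}
Sections \ref{ss.not} and \ref{ss.set} contain the notation and the hypotheses, which follow \cite{KW}. The main result is stated in Section \ref{ss.main}, and the exponent is computed for some examples in Section \ref{ss.ex}.

\subsection{Notation}\label{ss.not}
The complexification of a real Banach space $\kZ$ is $\kZ^\C$, and $\kE(\cdot\,;\cdot)$ denotes bounded linear operators. For a set $U$ we write $U+\i\rho$ for its open complex $\rho$-neighbourhood. A set is \emph{symmetric} if it is invariant under complex conjugation. A map on a symmetric open set is \emph{real analytic} if it is holomorphic and commutes with conjugation. Inner products are extended bilinearly, and $B^\top$ is the corresponding transpose. For functions of $w$ alone, $D$ is the derivative.

\subsection{Setting and assumptions}\label{ss.set}
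Let $\kW=\R^{2d}$ with the standard symplectic matrix $J_\kW$, and let $\kZ$ be a real Hilbert space.
\begin{itemize}
\item[(H0)] $J$ is a skew-adjoint, possibly unbounded operator on $\kZ$, and $L$ is bounded and self-adjoint. They commute and have bounded inverses, normalized by $\|J^{-1}\|\le1$.
\end{itemize}
Put $\kZ_1=D(J)$, with norm $\tn z=\|Jz\|\ge\|z\|$. We also write $\tn\cdot$ for the norm of an operator with values in $\kZ_1$. The symplectic form is
\[
\omega\bigl((w_1,z_1),(w_2,z_2)\bigr)=\epsilon^{-1}\langle J_\kW^{-1}w_1,w_2\rangle+\langle J^{-1}z_1,z_2\rangle .
\]
Let $\Omega\subset\kW^\C$ be open and symmetric, let $\kS$ be a bounded open neighbourhood of $0$ in $\kZ$, and fix $0<\sigma<\sigma_0$. On $\Omega\times(\kS+\i\sigma_0)$ we consider
\begin{align*}
H_0(w,z)&=\tfrac12\langle Lz,z\rangle+V_0(w,z)\\
&=h_0(w)+\langle r_0(w),z\rangle+\tfrac12\langle(L+a_0(w))z,z\rangle+f_0(w,z),
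\end{align*}
where $f_0=\kO(\|z\|^3)$, and we put $F_0=\nabla_zf_0$. The equations of motion are \eqref{e.sys} with $W=J_\kW\nabla_wH_0$ and $Z=J\nabla_zH_0$. We assume:
\begin{itemize}
\item[(H1)] $V_0$ and $\nabla_zV_0$ are real analytic and bounded, with values in $\C$ and $\kZ_1^\C$ respectively. Let $C_V>0$ be a bound for $\tn{\nabla_zV_0}$.
\item[(H2)] $A_0(w)=L+a_0(w)$ satisfies $\|A_0(w)^{-1}\|_{\kE(\kZ_1;\kZ_1)}\le K_0/2$ on $\Omega$.
\item[(H3)] The initial error $\delta_0=\sup_\Omega\tn{r_0}$ satisfies
\[
\delta_0\le\delta_*:=\min\Bigl(\frac{\sigma_0-\sigma}{8K_0},\frac{\sigma_0^2}{16C_VK_0^2}\Bigr).
\]
\end{itemize}
The function $V_0$, and with it $\delta_0$, may depend on $\epsilon$. In that case the bounds are to hold uniformly for small $\epsilon\ge0$, and $V_0$, $\nabla_zV_0$ are to be continuous at $\epsilon=0$ in the supremum norms of (H1). For $\Omega=\kV+\i\nu_0$ with $\kV\subset\kW$ open, these are the hypotheses of \cite[Theorem 2.1]{KW}, with the smallness of $\delta_0$ made explicit.

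Lemma \ref{l.crit} below provides the critical manifold $z=\zeta_0(w)$, $w\in\Omega$. We set
\[
X(w)=W(w,\zeta_0(w))\big|_{\epsilon=0},\quad
\Lambda(w)=\partial_zZ(w,\zeta_0(w))\big|_{\epsilon=0},\quad M(w)=\Lambda(w)^{-1}.
\]
The operator $M(w)$ maps $\kZ^\C$ to $\kZ_1^\C$ with norm at most $K_0$. Regarding it as a bounded operator on $\kZ^\C$, we define the compact convex set
\[
\Gamma(w)=\conv\bigl(\{0\}\cup\spec M(w)\bigr)\subset\C .
\]
A \emph{spectral path of duration $c$} is a Lipschitz curve $w:[0,c]\to\Omega$ with
\begin{equation}\label{e.incl}
w'(s)\in\Gamma(w(s))\,X(w(s))\quad\text{for almost every }s.
\end{equation}
For compact $\kU\subset\Omega$, let $c_*(\kU)$ be the supremum of the numbers $c$ such that all spectral paths of duration at most $c$ that start in $\kU$ lie in one compact subset of $\Omega$. Spectral paths have speed at most $K_0\|X\|$, so $c_*(\kU)\in(0,\infty]$.

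\subsection{Main result}\label{ss.main}

\begin{theorem}\label{t.main}
Assume (H0)--(H3). Let $\kU\subset\Omega$ be compact and symmetric, and let
\[
0<c<c_*(\kU).
\]
Then there are $\rho,b,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$. There is a real analytic symplectic transformation
\[
\Psi=\id+(\psi^w,\psi^z):(\kU+\i\rho)\times(\kS+\i\sigma)\to\Omega\times(\kS+\i\sigma_0)
\]
such that
\[
H=H_0\circ\Psi=h(w)+\langle r(w),z\rangle+\tfrac12\langle(L+a(w))z,z\rangle+f(w,z),
\]
with $f=\kO(\|z\|^3)$, satisfies
\begin{equation}\label{e.main}
\tn{r(w)}\le\delta_0\,\e^{-c/\epsilon}\,\min\bigl(1,\|\nabla h(w)\|\bigr)^{b/\epsilon},\qquad w\in\kU+\i\rho .
\end{equation}
Moreover, with $F=\nabla_zf$, uniformly in $\epsilon$ and on the domain of $\Psi$,
\begin{equation}\label{e.close}
\|\psi^w\|=\kO(\epsilon\delta_0),\qquad
\tn{\psi^z},\ |h-h_0|,\ \tn{a-a_0},\ |f-f_0|,\ \tn{F-F_0}=\kO(\delta_0).
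\end{equation}

If $\kU$ is any symmetric set, possibly unbounded, with $\kU+\i\rho_0\subset\Omega$, then the same conclusions hold for
\begin{equation}\label{e.unb}
0<c<\rho_0\Big/\sup_{\kU+\i\rho_0}\|M\|\,\|X\| .
\end{equation}
\end{theorem}

Here $\tn{a-a_0}$ is the norm in $\kE(\kZ;\kZ_1)$, so the transformed fast equation is again semilinear. The constants $\rho$, $b$, $\epsilon_0$ depend on $H_0$, $\kU$ and $c$. For $\Omega=\kV+\i\nu_0$ and $\kU$ the closure of $\kV+\i\nu$, $\nu<\nu_0$, we recover the conclusions of \cite[Theorem 2.1]{KW}, with \eqref{e.main} in place of $\tn r\le C_1\e^{-C_2/\epsilon}$.

On $\{z=0\}$ the slow variables move with speed $\epsilon\|\nabla h\|$. The next statement is therefore MacKay's first bound.

\begin{cor}\label{c.mackay}
For every integer $n\ge1$ and $0<\epsilon<\min(\epsilon_0,b/n)$,
\[
\tn{r(w)}\le\delta_0\,n!\,c^{-n}\bigl(\epsilon\|\nabla h(w)\|\bigr)^n,\qquad w\in\kU+\i\rho .
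\]
\end{cor}
\begin{proof}
Insert $\e^{-c/\epsilon}\le n!\,(\epsilon/c)^n$ and $b/\epsilon\ge n$ in \eqref{e.main}.
\end{proof}

The Lyapunov argument of \cite[Corollary 2.2]{KW} transfers the exponent to solutions.

\begin{cor}\label{c.stab}
Suppose that $L+a(w)$ is positive definite, uniformly in $\epsilon$ and in real $w\in\kU$. By \eqref{e.close} this holds for small $\delta_0$ if it holds for $A_0$. Then there are $C,\gamma>0$ such that, for small $\epsilon$, real solutions of the transformed system with $z(0)=0$ satisfy
\[
\|z(t)\|\le Ct\,\e^{\gamma\epsilon t-c/\epsilon},\qquad 0\le t\le c/(2\gamma\epsilon^2),
\]
as long as $w(t)$ remains in $\kU$.
\end{cor}
\begin{proof}
Since $z(0)\in\kZ_1$, the solution is classical \cite[Section 6.1]{Paz}. Let $\ell=\frac12\langle(L+a)z,z\rangle+f$. For small $z$, $\ell$ is comparable to $\|z\|^2$, and Cauchy's estimate gives $\partial_w\ell=\kO(\|z\|^2)$. As $\dot z=J(r+\nabla_z\ell)$ and $J$ is skew,
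\[
\dot\ell=\langle\nabla_z\ell,Jr\rangle+\epsilon\,\partial_w\ell\,J_\kW\nabla_wH\le C\e^{-c/\epsilon}\sqrt\ell+2\gamma\epsilon\ell .
\]
Gronwall's inequality for $\sqrt\ell$ gives the bound. The bound in turn keeps $z$ small on the stated interval.
\end{proof}

\subsection{Examples}\label{ss.ex}

\subsubsection{Spectrum on a line}\label{sss.line}
Suppose that $\varpi$ is a nowhere vanishing analytic function on $\Omega$ with
\[
\pm\i\varpi(w)\in\spec\Lambda(w)\subset\{\i t\varpi(w):t\in\R,\ |t|\ge1\}.
\]
This covers one fast oscillator of frequency $\varpi(w)$. It also covers any constant $\Lambda$ with imaginary spectrum and lowest frequency $\varpi$. Then $\Gamma(w)$ is the segment with endpoints $\pm\i/\varpi(w)$, so spectral paths run along solutions of
\begin{equation}\label{e.phase}
\frac{\d w}{\d\theta}=\frac{X(w)}{\varpi(w)}
\end{equation}
in imaginary time. Hence $c_*(\kU)$ is the supremum of the $c$ for which all solutions of \eqref{e.phase} starting in $\kU$ continue inside $\Omega$ along the segment $[-\i c,\i c]$. This is the kind of exponent found for one frequency in \cite{Nei00,Su,Tre}. The higher frequencies do not reduce it.

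\subsubsection{A pendulum coupled to a semilinear wave equation}
For a real function $g\in L^2(\R/2\pi\Z)$, let
\[
H_0=\tfrac12v^2-\cos u+\int_0^{2\pi}\Bigl(\tfrac12y^2+\tfrac12(\partial_sx)^2+\tfrac12x^2+\tfrac14x^4+\epsilon g(s)\,x\sin u\Bigr)\d s .
\]
Here $w=(u,v)$, $z=(x,y)\in\kZ=H^1\times L^2$, $L=\id$ and $J(x,y)=(y,\partial_s^2x-x)$. Since $H^1$ is an algebra, $J\nabla_zV_0=(0,-x^3-\epsilon g\sin u)$ is entire and bounded on bounded sets. Also $A_0=\id$ and $\delta_0=\kO(\epsilon)$. So (H0)--(H3) hold for small $\epsilon$ on any ball $\Omega$ centred at $0$.

The operator $\Lambda=J$ has eigenvalues $\pm\i\sqrt{1+j^2}$, $j\in\Z$, so $\varpi=1$. All frequencies but the lowest are double, and thus resonant. The field $X$ is that of the pendulum. For $0<k\le1$ let
\[
\kU_k=\{(u,v)\in\R^2:|u|\le\pi,\ \tfrac12v^2-\cos u\le2k^2-1\}.
\]
The nonconstant solutions in $\kU_k$ have $v=2m\operatorname{cn}(\theta-\theta_0,m)$ with modulus $m\le k$. They are holomorphic for $|\operatorname{Im}\theta|<K'(k)$, where $K'$ is the complementary complete elliptic integral. Taking $\Omega$ large, we see that Theorem \ref{t.main} holds on $\kU_k$ for every $c<K'(k)$.

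For $k=1$ the set includes the separatrices, and we obtain every $c<\pi/2$. The number $\pi/2$ is the exponent that Vanneste \cite{Van04} found for the waves emitted along the separatrix of the Lorenz--Krishnamurthy model.

\section{Proof of the main result}\label{s.proof}
Section \ref{ss.prelim} constructs the critical manifold and the domains for the iteration. Section \ref{ss.sympl} reduces the theorem to an estimate of the error field \eqref{e.E} of a graph. Sections \ref{ss.it} and \ref{ss.flat} produce the two factors in \eqref{e.main}, and Section \ref{ss.end} combines them.

We fix $c_1>c$ that still satisfies the condition imposed on $c$ in the theorem. Constants $C$, and the symbols $\kO(\cdot)$ and $o(1)$ as $\epsilon\to0$, are uniform in $\epsilon$, in $w$, and in the graphs and sets to which the lemmas are applied.

\subsection{Preliminary lemmas}\label{ss.prelim}
The first lemma is essentially taken from \cite[Section 3.1]{KW}.

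\begin{lemma}\label{l.crit}
For $w\in\Omega$ the equation $Z(w,z)=0$ has a unique solution $z=\zeta_0(w)$ with $\tn z\le K_0\delta_*$. It is real analytic, satisfies $\tn{\zeta_0}\le K_0\delta_0$, and converges uniformly as $\epsilon\to0$. The operator $\partial_zZ(w,\zeta_0(w)):\kZ_1^\C\to\kZ^\C$ has an inverse of norm at most $K_0$.
\end{lemma}
\begin{proof}
Two Cauchy estimates give $\tn{\partial_zF_0(w,z)}\le16C_V\sigma_0^{-2}\|z\|$ for $\|z\|\le\sigma_0/2$. This is at most $1/K_0$ for $\|z\|\le K_0\delta_*$. Hence $z\mapsto-A_0^{-1}(r_0+F_0(w,z))$ is a contraction with constant $1/2$ on the ball $\tn z\le K_0\delta_*$, and it preserves the ball $\tn z\le K_0\delta_0$. The uniform contraction principle gives the statements on $\zeta_0$. The last statement follows from $\partial_zZ=J(A_0+\partial_zF_0)$ and a Neumann series.
\end{proof}

The next lemma thickens the sets $\Gamma(w)$ and replaces spectral paths by polygons. Its proof uses the standard convergence argument for differential inclusions, cf.\ \cite{AC}.

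\begin{lemma}\label{l.dom}
There are constants $\rho_1>2\kappa>0$ and $C_R\ge1$, a symmetric open set $\Omega_1\supset\kU+\i\kappa$ with $\Omega_1+\i\rho_1\subset\Omega$, and compact convex sets $G_w\subset\{|\mu|\le C_R\}$, $w\in\Omega_1$, with the following properties.
\begin{itemize}
\item[(a)] $0\in G_w$, and $G_{\bar w}$ is the complex conjugate of $G_w$.
\item[(b)] If $w\in\Omega_1$, $\|\tilde w-w\|\le\kappa$ and $\mu\notin\operatorname{int}G_w$, then $\mu-M(\tilde w)$ is invertible on $\kZ^\C$ and $\|(\mu-M(\tilde w))^{-1}\|\le C_R$.
\item[(c)] For $0<\tau\le\kappa$ and $U\subset\Omega_1$ put
\[
U^\tau=\{w+\tau(\mu X(w)+\xi):\ w\in U,\ \mu\in G_w,\ \xi\in\kW^\C,\ \|\xi\|<\kappa\}.
\]
The sets obtained from $\kU+\i\kappa$ by at most $c_1/\tau$ applications of $U\mapsto U^\tau$ lie in $\Omega_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kU$ be compact and $c_1<c_*(\kU)$. Choose a symmetric compact set $Q\subset\Omega$ containing all spectral paths of duration at most $c_1$ from $\kU$. Choose $\rho_1$ with $Q+3\i\rho_1\subset\Omega$, and put $\Omega_1=Q+\i\rho_1$. For $\kappa<\rho_1/2$ let $G_w$ be the closed $2\kappa$-neighbourhood of
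\[
\conv\bigcup_{\|\tilde w-w\|\le2\kappa}\Gamma(\tilde w).
\]
These sets are uniformly bounded, and (a) and the invertibility in (b) are clear.

Suppose that the resolvents in (b) are unbounded along a sequence $(w_k,\tilde w_k,\mu_k)$. Then $\mu_k$ is bounded, so we may assume that $\tilde w_k\to\tilde w$ and $\mu_k\to\mu$. Necessarily $\mu\in\spec M(\tilde w)$. For large $k$ we have $\|\tilde w-w_k\|\le2\kappa$ and $|\mu_k-\mu|<2\kappa$, so $\mu_k\in\operatorname{int}G_{w_k}$. This is a contradiction. Thus (b) holds for each $\kappa$, with $C_R$ depending on $\kappa$.

Suppose that (c) fails for sequences $\tau_k\le\kappa_k\to0$. Joining successive points, with time $\tau_k$ for each edge, gives polygons $w_k(s)$ that start within $\kappa_k$ of $\kU$ and reach $\partial\Omega_1$ by time $c_1$. We keep each polygon constant after it first reaches $\partial\Omega_1$. The polygons are uniformly Lipschitz, so a subsequence converges uniformly on $[0,c_1]$ to a Lipschitz curve $w$ in $\Omega$ with $w(0)\in\kU$ and $w(c_1)\in\partial\Omega_1$.

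For a real linear functional $l:\kW^\C\to\R$ let $m_l(w)=\max_{\mu\in\Gamma(w)}l(\mu X(w))\ge0$. The spectrum is upper semicontinuous, so
\[
\limsup_{k\to\infty}l(w_k'(s))\le m_l(w(s))\quad\text{for almost every }s.
\]
Fatou's lemma gives $l(w(s_2)-w(s_1))\le\int_{s_1}^{s_2}m_l(w(s))\,\d s$ for $s_1<s_2$. Hence $l(w')\le m_l(w)$ almost everywhere. We apply this to a countable dense set of functionals $l$. Since $\Gamma(w)X(w)$ is compact and convex, \eqref{e.incl} follows. So $w(c_1)\in Q\subset\Omega_1$, a contradiction. Thus (c) holds for small $\kappa$.

In the case \eqref{e.unb}, let $m$ be the supremum there and choose $\rho'$ with $c_1m<\rho'<\rho_0$. Put $\Omega_1=\kU+\i\rho'$ and $\rho_1=\rho_0-\rho'$, and let $G_w$ be the disc $|\mu|\le\|M(w)\|+\sqrt\kappa$. By Cauchy's estimate $X$ is bounded on $\Omega_1$, and $\|M(\tilde w)\|\le\|M(w)\|+C\kappa$ in (b). For small $\kappa$, (b) then follows from a Neumann series, and (c) follows from $\kappa+c_1(m+C\sqrt\kappa)<\rho'$.
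\end{proof}

Note that $U^\tau$ is open, contains $U$, and is symmetric if $U$ is. We record two consequences of (H1), Cauchy's estimate and Lemma \ref{l.crit}. In both, $Z(w,\cdot)$ is regarded as a map from $\kZ_1^\C$ to $\kZ^\C$.
\begin{itemize}
\item[(P1)] $W$, $Z$ and their derivatives of any fixed order are bounded for $w\in\Omega_1+\i\rho_1/2$ and $\tn z\le\sigma_0/2$. The same is true of $\zeta_0$, $X$ and $M$.
\item[(P2)] If $w\in\Omega_1$ and $\tn{z-\zeta_0(w)}=\kO(\sqrt\epsilon)$, then $W(w,z)=X(w)+o(1)$ and $\partial_zZ(w,z)=\Lambda(w)+o(1)$.
\end{itemize}
From now on $\rho=\kappa/6$. We fix $R\ge2$ such that $\|W\|\le R/2$ on the set in (P1).

\subsection{Symplectic transformations}\label{ss.sympl}
The following lemma is an explicit instance of symplectic isotopy extension, with estimates in $\kZ_1$.

\begin{lemma}\label{l.sympl}
Let $\zeta:\kU+4\i\rho\to\kZ_1^\C$ be real analytic with $\tn\zeta\le2K_0\delta_0$. For small $\epsilon$ there is a real analytic symplectic transformation $\Psi$ on $(\kU+\i\rho)\times(\kS+\i\sigma)$ that satisfies \eqref{e.close} and maps $\{z=0\}$ into the graph of $\zeta$. Writing $\Psi(w,0)=(\phi(w),\zeta(\phi(w)))$, we have
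\begin{equation}\label{e.rE}
\tn{r(w)}\le2\|E_\zeta(\phi(w))\|,\qquad
\|W(\Psi(w,0))\|\le\tfrac32\|\nabla h(w)\|+C\|E_\zeta(\phi(w))\| .
\end{equation}
\end{lemma}
\begin{proof}
For $0\le s\le1$ and $w\in\kU+3\i\rho$ define
\[
\xi_s=\bigl(\id+\epsilon s^2D\zeta\,J_\kW D\zeta^\top J^{-1}\bigr)^{-1}\zeta,\qquad
\chi_s(w,z)=\langle J^{-1}\xi_s(w),z-s\zeta(w)\rangle .
\]
For small $\epsilon$ the inverse exists on $\kZ_1^\C$, and $\tn{\xi_s}\le4K_0\delta_0\le(\sigma_0-\sigma)/2$. The first two derivatives of $\xi_s$ and $\zeta$ are $\kO(\delta_0)$ on $\kU+2\i\rho$. With $y=z-s\zeta(w)$, Hamilton's equations for $\chi_s$ read
\begin{equation}\label{e.flow}
w'=\epsilon J_\kW\bigl((J^{-1}D\xi_s)^\top y-sD\zeta^\top J^{-1}\xi_s\bigr),\qquad z'=\xi_s(w).
\end{equation}
The right hand side is bounded and analytic, and $w'=\kO(\epsilon\delta_0)$. Solutions starting in $(\kU+\i\rho)\times(\kS+\i\sigma)$ therefore exist for $0\le s\le1$ and stay in $(\kU+2\i\rho)\times(\kS+\i(\sigma+\sigma_0)/2)$. Let $\Psi$ be the time-one map. It is real analytic and symplectic, with $\psi^w=\kO(\epsilon\delta_0)$ and $\tn{\psi^z}\le4K_0\delta_0$. By the choice of $\xi_s$,
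\[
y'=\xi_s-\zeta-sD\zeta\,w'=-\epsilon sD\zeta\,J_\kW(J^{-1}D\xi_s)^\top y .
\]
So $y=0$ is preserved, and $\Psi(w,0)$ lies on the graph. The variational equations give $D\phi=\id+\kO(\epsilon)$.

Let $\alpha(s)$ and $\id+\beta(s)$ be the derivatives of $w(s)$ and $z(s)$ with respect to $z(0)$. Transposing the variational equations of \eqref{e.flow} gives
\[
(\alpha^\top)'=\epsilon\alpha^\top(J_\kW\nabla_w^2\chi_s)^\top+\epsilon(\id+\beta^\top)J^{-1}D\xi_s\,J_\kW^\top,\qquad
(\beta^\top)'=\alpha^\top D\xi_s^\top .
\]
This is a linear equation in $\kE(\kW^\C;\kZ_1^\C)\times\kE(\kZ^\C;\kZ_1^\C)$ with bounded analytic coefficients, zero initial value and inhomogeneous term $\kO(\epsilon\delta_0)$. Hence at $s=1$ both $\alpha^\top$ and $\beta^\top$ are analytic and $\kO(\epsilon\delta_0)$ in these spaces. By the chain rule,
\begin{align*}
\nabla_zH-\nabla_zH_0={}&L\psi^z+(\nabla_zV_0\circ\Psi-\nabla_zV_0)\\
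&+\beta^\top(\nabla_zH_0\circ\Psi)+\alpha^\top(\nabla_wH_0\circ\Psi).
\end{align*}
By the mean value theorem and Cauchy's estimate this is $\kO(\delta_0)$ in $\kZ_1^\C$, and likewise $H-H_0=\kO(\delta_0)$. Cauchy's estimate at $z=0$ now bounds $h-h_0$, $r-r_0$ and $a-a_0$. Since $\kS$ is bounded, the bounds on $f-f_0$ and $F-F_0$ follow by subtraction. This proves \eqref{e.close}.

Finally let $P=W(\Psi(w,0))$, and evaluate $E_\zeta$ and $D\zeta$ at $\phi(w)$. The vector field of $H_0$ at $\Psi(w,0)$ is
\[
(\epsilon P,\epsilon D\zeta\,P)+(0,E_\zeta)=D\Psi(w,0)\bigl(\epsilon(D\phi)^{-1}P,0\bigr)+(0,E_\zeta).
\]
We pair it under $\omega$ with $D\Psi(w,0)(w_1,z_1)$. Since $\Psi$ is symplectic,
\[
\langle\nabla h,w_1\rangle+\langle r,z_1\rangle
=\langle J_\kW^{-1}(D\phi)^{-1}P,w_1\rangle+\langle J^{-1}E_\zeta,\,D\zeta\,D\phi\,w_1+(\id+\beta)z_1\rangle .
\]
Thus $r=(\id+\beta^\top)J^{-1}E_\zeta$ and $\nabla h=J_\kW^{-1}(D\phi)^{-1}P+\kO(\|E_\zeta\|)$, which gives \eqref{e.rE}.
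\end{proof}

\subsection{Iterative lemma}\label{ss.it}
What matters in the next lemma is that the factor in front of $\e^{-T}$ does not depend on $T$.

\begin{lemma}[The Iterative Lemma]\label{l.it}
Fix $T\ge1$. The following holds for all small $\epsilon$. Let $U\subset\Omega_1$ be open and symmetric with $U^{\epsilon T}\subset\Omega_1$. Let $\zeta:U^{\epsilon T}\to\kZ_1^\C$ be real analytic with
\begin{equation}\label{e.ithyp}
\tn{\zeta-\zeta_0}+\epsilon\tn{D\zeta}\le\sqrt\epsilon,\qquad\|E_\zeta\|\le\delta\le\sqrt\epsilon .
\end{equation}
Then there is a real analytic $\eta:U\to\kZ_1^\C$ such that, on $U$,
\[
\tn\eta+\epsilon\tn{D\eta}\le C\delta,\qquad\|E_{\zeta+\eta}\|\le2C_R^2\,\e^{-T}\delta .
\]
\end{lemma}
\begin{proof}
Write $E=E_\zeta$.

\emph{The correction.} For $w\in U$ let $B_w$ be the open ball of radius $\kappa\epsilon/2$ about $w$. If $\tilde w\in B_w$, $\mu\in G_w$ and $0\le s\le T$, then
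\[
\tilde w+\epsilon s\mu X(\tilde w)=w+\epsilon T\Bigl(\frac{s\mu}TX(w)+\xi\Bigr),\qquad\|\xi\|\le\frac\kappa2+C\epsilon<\kappa .
\]
This point lies in $U^{\epsilon T}$, because $s\mu/T\in G_w$. So we may define
\begin{equation}\label{e.gs}
g_s(\tilde w)=\frac1{2\pi\i}\oint_{\partial G_w}(\mu-M(\tilde w))^{-1}E\bigl(\tilde w+\epsilon s\mu X(\tilde w)\bigr)\,\d\mu,\qquad\tilde w\in B_w .
\end{equation}
If $\tilde w\in B_{w_1}\cap B_{w_2}$, then $\spec M(\tilde w)$ lies in the interior of the convex set $G_{w_1}\cap G_{w_2}$, and both contours can be deformed to its boundary. Hence $g_s$ is a well defined holomorphic function on $\bigcup_{w\in U}B_w$. It is real analytic by Lemma \ref{l.dom}(a), and $g_0=E$. The convex curve $\partial G_w$ has length at most $2\pi C_R$, so
\begin{equation}\label{e.gbound}
\|g_s\|\le C_R^2\delta .
\end{equation}
We set
\[
\eta=-M\int_0^T\e^{-s}g_s\,\d s .
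\]
Then $\tn\eta\le K_0C_R^2\delta$ on each $B_w$, and Cauchy's estimate gives $\epsilon\tn{D\eta}\le2K_0C_R^2\delta/\kappa$ on $U$.

\emph{The linearized equation.} Fix $w\in U$, evaluate $M$ and $X$ at $w$, and put
\[
e_s(\mu)=\epsilon\,DE(w+\epsilon s\mu X)\,X .
\]
This function is holomorphic in a neighbourhood of $G_w$. For $\mu\in G_w$, the ball of radius $\kappa\epsilon T$ about $w+\epsilon s\mu X$ lies in $U^{\epsilon T}$, so $\epsilon\|DE\|\le\delta/(\kappa T)$ at that point.

We differentiate \eqref{e.gs} at $\tilde w=w$ with the contour fixed. In $\epsilon Dg_s\,X$, the terms in which the derivative falls on $M(\tilde w)$ or on $X(\tilde w)$ are $\kO(\epsilon\delta)$. Therefore
\begin{align*}
\epsilon Dg_s\,X&=\frac1{2\pi\i}\oint_{\partial G_w}(\mu-M)^{-1}e_s(\mu)\,\d\mu+\kO(\epsilon\delta),\\
\partial_sg_s&=\frac1{2\pi\i}\oint_{\partial G_w}\mu(\mu-M)^{-1}e_s(\mu)\,\d\mu .
\end{align*}
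Since $\mu(\mu-M)^{-1}=\id+M(\mu-M)^{-1}$ and $\oint e_s\,\d\mu=0$, we obtain
\[
\epsilon M\,Dg_s\,X=\partial_sg_s+\kO(\epsilon\delta).
\]
Consequently $\epsilon D\eta\,X=-\int_0^T\e^{-s}\partial_sg_s\,\d s+\kO(\epsilon\delta)$. As $\Lambda M=\id$,
\begin{equation}\label{e.lin}
E+\Lambda\eta-\epsilon D\eta\,X=E+\int_0^T\partial_s(\e^{-s}g_s)\,\d s+\kO(\epsilon\delta)=\e^{-T}g_T+\kO(\epsilon\delta).
\end{equation}

\emph{The new error.} By \eqref{e.E},
\begin{align*}
E_{\zeta+\eta}={}&(E+\Lambda\eta-\epsilon D\eta\,X)+\bigl(Z(w,\zeta+\eta)-Z(w,\zeta)-\Lambda\eta\bigr)\\
&-\epsilon D\eta\,\bigl(W(w,\zeta+\eta)-X\bigr)-\epsilon D\zeta\,\bigl(W(w,\zeta+\eta)-W(w,\zeta)\bigr).
\end{align*}
The second and third terms are $o(1)\delta$ by (P2) and the bounds on $\eta$. The fourth is $\kO(\sqrt\epsilon\,\delta)$ by (P1) and \eqref{e.ithyp}. With \eqref{e.gbound} and \eqref{e.lin} this gives $\|E_{\zeta+\eta}\|\le(C_R^2\e^{-T}+o(1))\delta$. Since $T$ is fixed, the lemma follows.
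\end{proof}

\subsection{Flattening the error at equilibria}\label{ss.flat}

\begin{lemma}\label{l.flat}
There is $b>0$ such that the following holds for all small $\epsilon$. Let $\zeta:\kU+6\i\rho\to\kZ_1^\C$ be real analytic with $\tn{\zeta-\zeta_0}\le\sqrt\epsilon$ and $\|E_\zeta\|\le\delta\le\epsilon^3$. Then there is a real analytic $\eta:\kU+4\i\rho\to\kZ_1^\C$ with $\tn\eta\le2K_0\delta$ and
\[
\|E_{\zeta+\eta}(w)\|\le C\delta\,\Bigl(\frac{\|W(w,\zeta(w)+\eta(w))\|}R\Bigr)^{b/\epsilon}.
\]
\end{lemma}
\begin{proof}
For $w\in\kU+5\i\rho$ and $\tn y<\sigma_0/4$ put
\[
\widetilde W(w,y)=W(w,\zeta(w)+y),\qquad Y(w,y)=Z(w,\zeta(w)+y)-\epsilon D\zeta(w)\widetilde W(w,y).
\]
By (P1) and Cauchy's estimate, $Y$, $\widetilde W$, $\partial_w\widetilde W$ and $\partial_y\widetilde W$ are bounded. We have
\[
E_{\zeta+\eta}=Y(w,\eta)-\epsilon D\eta\,\widetilde W(w,\eta).
\]
By (P2), $Y=E_\zeta+\Lambda y+\kR(w,y)$ with $\kR(w,0)=0$ and $\partial_y\kR(w,0)=o(1)$.

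We introduce an independent variable $p\in\kW^\C$, which stands for the slow velocity. We look for a function $\Phi(w,p)$, which stands for $y$, and a function $\Pi(w,p)$, which stands for the derivative of $p$ in slow time. With
\[
\kL_\Pi\Phi=\partial_w\Phi\,p+\partial_p\Phi\,\Pi,
\]
the aim is to make the residuals
\begin{equation}\label{e.res}
\begin{aligned}
E_1&=Y(w,\Phi)-\epsilon\kL_\Pi\Phi,\\
E_2&=\Pi-\partial_w\widetilde W(w,\Phi)\,p-\partial_y\widetilde W(w,\Phi)\,\kL_\Pi\Phi
\end{aligned}
\end{equation}
vanish to order $N=\lceil b/\epsilon\rceil$ at $p=0$.

\emph{Spaces of polynomials.} Let $U_k=\kU+\i(5-k/N)\rho$ for $0\le k\le N$. Consider sums $\Phi=\sum_{k<N}\Phi_k$ with values in a given Banach space, where $\Phi_k$ is real analytic on $U_k\times\kW^\C$ and homogeneous of degree $k$ in $p$. Those with finite norm
\[
|\Phi|=\sum_{k<N}\ \sup_{w\in U_k,\ \|p\|\le R}\|\Phi_k(w,p)\|
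\]
form a Banach space. After each operation on such sums we drop the terms of degree at least $N$ and restrict the term of degree $k$ to $U_k$. We need three facts.

(i) Let $B(w)$ be $n$-linear, and real analytic and bounded on $U_0$. Since the $U_k$ decrease, $|B(\Phi^1,\dots,\Phi^n)|\le\sup\|B\|\prod_j|\Phi^j|$. Now let $G(w,y)$ be real analytic and bounded for $w\in U_0$, $\tn y<\sigma_0/4$. By Cauchy's estimate and polarization, its $n$th Taylor coefficient in $y$ has multilinear norm at most $(4\e/\sigma_0)^n\sup\|G\|$. So the Taylor series defines $G(w,\Phi)$ for small $|\Phi|$, and
\[
|G(w,\Phi)-G(w,\Phi')-\partial_yG(w,0)(\Phi-\Phi')|\le C(|\Phi|+|\Phi'|)\,|\Phi-\Phi'|,
\]
with $C$ independent of $N$.

(ii) We have $|\partial_w\Phi\,p|\le(RN/\rho)|\Phi|$. Indeed, $\partial_w\Phi_k\,p$ has degree $k+1$, and $U_{k+1}+\i\rho/N\subset U_k$.

(iii) If $\Pi$ has values in $\kW^\C$ and $\Pi_0=0$, then $|\partial_p\Phi\,\Pi|\le(\e N/R)|\Phi|\,|\Pi|$. Indeed, Cauchy's estimate with radius $R/k$ and homogeneity give $\sup\|\partial_p\Phi_k\|\le(\e k/R)\sup\|\Phi_k\|$ on $\|p\|\le R$. For $j,k\ge1$ the product $\partial_p\Phi_k\,\Pi_j$ has degree $k-1+j\ge\max(j,k)$, so it is only needed on a subset of $U_j\cap U_k$.

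The bounds in (ii) and (iii) also hold for the suprema of the untruncated expressions over $U_N\times\{\|p\|\le R\}$.

\emph{A contraction.} Let $C_\Pi-1$ be a bound for $R\|\partial_w\widetilde W(w,0)\|$ that is independent of $\epsilon$ and $\zeta$. Put
\[
C_\kL=R/\rho+\e C_\Pi/R,\qquad b=1/(8K_0C_\kL).
\]
For small $\epsilon$ we have $\epsilon N\le2b$, so $K_0C_\kL\,\epsilon N\le1/4$. Let $\Phi$ take values in $\kZ_1^\C$. On the set
\[
|\Phi|\le2K_0\delta,\qquad|\Pi|\le C_\Pi,\qquad\Pi_0=0,
\]
we have $|\kL_\Pi\Phi|\le C_\kL N|\Phi|$. Consider the map $(\Phi,\Pi)\mapsto(\hat\Phi,\hat\Pi)$ given by
\begin{align*}
\hat\Phi&=M\bigl(\epsilon\kL_\Pi\Phi-E_\zeta-\kR(w,\Phi)\bigr),\\
\hat\Pi&=\partial_w\widetilde W(w,\Phi)\,p+\partial_y\widetilde W(w,\Phi)\,\kL_\Pi\Phi .
\end{align*}
Clearly $\hat\Pi_0=0$, and (i)--(iii) give
\[
|\hat\Phi|\le K_0\delta+(\tfrac14+o(1))|\Phi|,\qquad|\hat\Pi|\le C_\Pi-1+CN\delta .
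\]
As $N\delta=\kO(\epsilon^2)$, the set is preserved. For the differences between two pairs, (i)--(iii) give
\[
|\Delta\hat\Phi|\le(\tfrac14+o(1))|\Delta\Phi|+C\delta|\Delta\Pi|,\qquad
|\Delta\hat\Pi|\le CN\bigl(|\Delta\Phi|+\delta|\Delta\Pi|\bigr).
\]
Since $\delta\le\epsilon^3$, the map is a contraction for the norm $|\Phi|+\epsilon^2|\Pi|$. Let $(\Phi,\Pi)$ be its fixed point.

\emph{Return to the graph.} We now regard $\Phi$ and $\Pi$ as ordinary functions on $U_N\times\{\|p\|\le R\}$ and form \eqref{e.res} without truncation. Then $\|E_1\|\le C\delta$ and $\|E_2\|\le C$. The fixed point equations say that the Taylor series of $E_1$ and $E_2$ in $p$ contain no terms of degree less than $N$. The Schwarz lemma on complex lines through $p=0$ gives
\begin{equation}\label{e.schwarz}
\|E_1(w,p)\|\le C\delta\,(\|p\|/R)^N,\qquad\|E_2(w,p)\|\le C\,(\|p\|/R)^N .
\end{equation}

We have $\tn{\partial_p\Phi}\le CN\delta=\kO(\epsilon^2)$. So $p\mapsto\widetilde W(w,\Phi(w,p))$ is a contraction of the ball $\|p\|\le R/2$. Let $P(w)$ be its fixed point, and put $\eta(w)=\Phi(w,P(w))$. Both functions are real analytic on $U_N=\kU+4\i\rho$. Moreover $\tn\eta\le2K_0\delta$ and $P=W(w,\zeta+\eta)$.

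Differentiating $P=\widetilde W(w,\Phi(w,P))$ in the direction $P$ gives
\[
DP\,P=\partial_w\widetilde W\,P+\partial_y\widetilde W\,(\partial_w\Phi\,P+\partial_p\Phi\,DP\,P).
\]
Comparing with \eqref{e.res} at $p=P(w)$, we find
\[
(\id-\partial_y\widetilde W\,\partial_p\Phi)(\Pi-DP\,P)=E_2,
\]
so $\|\Pi-DP\,P\|\le2\|E_2\|$. Finally,
\[
E_{\zeta+\eta}=Y(w,\Phi)-\epsilon(\partial_w\Phi\,P+\partial_p\Phi\,DP\,P)=E_1+\epsilon\,\partial_p\Phi\,(\Pi-DP\,P).
\]
The lemma follows from \eqref{e.schwarz}, since $\epsilon\tn{\partial_p\Phi}\le C\delta$ and $N\ge b/\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.end}
Choose $c_2$ with $c<c_2<c_1$. The constant $C_R$ has been fixed in Lemma \ref{l.dom}, so we can choose $T\ge1$ such that
\[
\vartheta:=2C_R^2\e^{-T}\le\min\bigl(\tfrac12,\e^{-Tc_2/c_1}\bigr).
\]
Let $\epsilon$ be small, in particular $\epsilon T\le\kappa$, and let $n=\lfloor c_1/(\epsilon T)\rfloor$. Define sets $U_0\supset\dots\supset U_n$ backwards by
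\[
U_n=\kU+\i\kappa,\qquad U_{j-1}=U_j^{\epsilon T}.
\]
They lie in $\Omega_1$ by Lemma \ref{l.dom}(c).

We start from the critical manifold. Its error field is $-\epsilon D\zeta_0\,W$, so $\|E_{\zeta_0}\|\le C_0\epsilon\delta_0$ on $U_0$ for some $C_0$. Repeated application of Lemma \ref{l.it} gives graphs $\zeta_j$ on $U_j$ with
\begin{gather*}
\|E_{\zeta_j}\|\le\vartheta^jC_0\epsilon\delta_0,\\
\tn{\zeta_j-\zeta_0}+\epsilon\tn{D(\zeta_j-\zeta_0)}\le C\sum_{i<j}\vartheta^iC_0\epsilon\delta_0\le2CC_0\epsilon\delta_0 .
\end{gather*}
For small $\epsilon$ these bounds imply \eqref{e.ithyp} uniformly in $j$, so the induction continues up to $j=n$. On $U_n=\kU+6\i\rho$ we then have, for small $\epsilon$,
\[
\|E_{\zeta_n}\|\le C_0\epsilon\delta_0\,\e^{T-c_2/\epsilon}\le\delta:=\epsilon^3\delta_0\,\e^{-c/\epsilon}\le\epsilon^3 .
\]

Lemma \ref{l.flat} now gives a graph $\zeta=\zeta_n+\eta$ on $\kU+4\i\rho$ with
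\begin{equation}\label{e.graph}
\tn{\zeta-\zeta_0}\le C\epsilon\delta_0,\qquad\|E_\zeta\|\le C\delta\,(\|P\|/R)^{b/\epsilon},\qquad P=W(w,\zeta(w)).
\end{equation}
In particular $\tn\zeta\le2K_0\delta_0$, so Lemma \ref{l.sympl} provides $\Psi$ and \eqref{e.close}.

For $\epsilon\le b$, \eqref{e.graph} gives $\|E_\zeta\|\le C\delta\|P\|$. The second inequality in \eqref{e.rE} then yields $\|P(\phi(w))\|\le2\|\nabla h(w)\|$. Since $R\ge2$ and $\|P\|\le R/2$,
\[
\|P(\phi(w))\|/R\le\min(1,\|\nabla h(w)\|).
\]
The first inequality in \eqref{e.rE} and \eqref{e.graph} give \eqref{e.main} as soon as $2C\epsilon^3\le1$. \qed

\subsection{Remarks on the proof}

\begin{remark}
The manifold contains all equilibria $(w^e,z^e)$ with $w^e\in\kU$ and $\tn{z^e}\le K_0\delta_*$, whether or not they are isolated. Indeed, $z^e=\zeta_0(w^e)$ by Lemma \ref{l.crit}. At $w^e$ we have $\|P\|\le C\tn{\zeta-z^e}$, because $W(w^e,z^e)=0$. By (P2) and \eqref{e.graph},
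\[
\tn{\zeta-z^e}\le2K_0\|Z(w^e,\zeta)\|=2K_0\|E_\zeta+\epsilon D\zeta\,P\|\le C\epsilon\|P\| .
\]
Hence $\zeta(w^e)=z^e$ for small $\epsilon$.
\end{remark}

\begin{remark}
The constants $\rho$, $b$ and $\epsilon_0$ may tend to zero as $c\to c_*(\kU)$. We make no statement about $c=c_*(\kU)$. Unlike one-phase averaging, the proof constructs a single manifold and gives no adiabatic invariant away from it.
\end{remark}

\section{Optimality of the estimates}\label{s.opt}
We show that neither factor in \eqref{e.main} can be improved within the class (H0)--(H3). Particular systems may of course do better, for instance those with an exactly invariant slow manifold. Both examples are normally elliptic, with $w=(u,v)$, $z=(x,y)\in\R^2$, $J$ standard and $L=\id$. The lower bounds do not depend on how the manifold is constructed.

\subsection{The exponent}
We modify an example of Neishtadt, see \cite{GL,KW}, so that a resonance occurs for every small $\epsilon$. Let
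\begin{equation}\label{e.ex1}
H_0=\frac{v+\epsilon y\,g(u)}{m},\qquad m=1-\tfrac12(x^2+y^2),\qquad g(u)=\sum_{k\ge1}k^{-2}\e^{-k}\cos ku .
\end{equation}
Here $u$ is an angle modulo $2\pi$; the symplectic map $(u,v)\mapsto\sqrt{2v}\,(\sin u,\cos u)$ places the example in $\kW=\R^2$. Let $\kS$ be the unit disc, $\sigma_0=1/4$, and
\[
\Omega=\{|\operatorname{Im}u|<1,\ |v-\tfrac32|<1\},\qquad\kU=\{u\text{ real},\ 1\le v\le2\}.
\]
Then $A_0=v\,\id$ and $\delta_0=\kO(\epsilon)$, so (H0)--(H3) hold for small $\epsilon$. We have $X=(1,0)$ and $\varpi=v$, and Section \ref{sss.line} gives $c_*(\kU)=1$.

\begin{theorem}\label{t.opt1}
For each $C_0$ there is $c_0>0$ such that, for all small $\epsilon$, every $C^1$ map $\zeta:\kU\to\R^2$ with $\|\zeta\|\le1$ and $\|D\zeta\|\le C_0$ satisfies
\[
\sup_\kU\|E_\zeta\|\ge c_0\,\epsilon^3\e^{-1/\epsilon}
\]
for the system \eqref{e.ex1}. In particular, the conclusion of Theorem \ref{t.main} is false for this system for every $c>c_*(\kU)$.
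\end{theorem}
\begin{proof}
Let $\delta=\sup_\kU\|E_\zeta\|$. We may assume that $\delta\le\epsilon^3$. We have
\[
\dot u=\epsilon/m,\qquad\nabla_zH_0=\bigl(H_0\,z+(0,\epsilon g)\bigr)/m .
\]
On the graph, $\frac12\le m\le1$, $H_0\ge\frac12$ and $Z=E_\zeta+\epsilon D\zeta\,W=\kO(\epsilon)$. Hence $\nabla_zH_0=\kO(\epsilon)$ there, and $\zeta=\kO(\epsilon)$. The function $\tilde h(w)=H_0(w,\zeta(w))$ therefore satisfies
\[
\tilde h=v+\kO(\epsilon^2),\qquad\partial_v\tilde h=1+\kO(\epsilon).
\]

Let $k$ be the integer with $1+\epsilon\le k\epsilon<1+2\epsilon$. Consider the solution of $\dot w=\epsilon W(w,\zeta(w))$ that starts at the point with $u=0$ and $\tilde h=k\epsilon$, and parametrize it by $u$. Along it, $z=\zeta(w)$ satisfies $\dot z=Z-E_\zeta$, so
\[
\frac{\d\tilde h}{\d u}=-\frac m\epsilon\langle\nabla_zH_0,E_\zeta\rangle=\kO(\delta).
\]
For $0\le u\le2\pi$ it follows that $\tilde h=k\epsilon+\kO(\delta)$ and $v=k\epsilon+\kO(\epsilon^2)$. In particular the solution stays in $\kU$. The values of $v$ at $u=0$ and $u=2\pi$ differ by $\kO(\delta)$, and so do the values of $z$.

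The complex variable $q=x+\i y$ satisfies
\[
\frac{\d q}{\d u}=-\i\frac{\tilde h}\epsilon q+g(u)+\kO(\delta/\epsilon)=-\i kq+g(u)+\kO(\delta/\epsilon).
\]
Multiplying by $\e^{\i ku}$ and integrating over $[0,2\pi]$ gives $\pi k^{-2}\e^{-k}=\kO(\delta/\epsilon)$. Since $k<\epsilon^{-1}+2$, the lower bound follows.

Suppose now that $\Psi$ is as in Theorem \ref{t.main} with $c>1$. By \eqref{e.close} and Cauchy's estimate, $\Psi=\id+\kO(\epsilon)$ in $C^1$ on a fixed neighbourhood of $\kU\times\{0\}$. So $\Psi(\{z=0\})$ contains the graph of a $C^1$-small map $\zeta$ over $\kU$. The vector field on this graph is $D\Psi\,(\epsilon J_\kW\nabla h,Jr)$, which is tangent to the graph up to $\kO(\|r\|)$. Hence $E_\zeta=\kO(\e^{-c/\epsilon})$, contradicting the lower bound.
\end{proof}

\subsection{The order of vanishing at an equilibrium}
On the real phase space put $p=u+\i v$ and $q=x+\i y$, and let
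\begin{equation}\label{e.ex2}
H_0=\tfrac12|p|^2+\tfrac12|q|^2+\epsilon\operatorname{Re}\bigl(\bar q\,g(p)\bigr),\qquad g(p)=\sum_{j\ge2}g_jp^j,\quad g_j\in\{0,1\}.
\end{equation}
As a function of $(u,v,x,y)$ this satisfies (H0)--(H3) for small $\epsilon$, with $\Omega=\{\|w\|<1/2\}$.

\begin{theorem}\label{t.opt2}
The coefficients $g_j$ can be chosen so that the following holds for every $\epsilon=1/k$, $k=2,3,\dots$. No $C^\infty$ graph $z=\zeta(w)$ over a real neighbourhood of $w=0$ has $E_\zeta(w)=o(\|w\|^k)$ for the system \eqref{e.ex2}. In particular, with $W=W(w,\zeta(w))$, no such graph satisfies $E_\zeta=\kO(\|W\|^n)$ with $n>1/\epsilon$, or $E_\zeta=\kO(\e^{-c/(\epsilon\|W\|)})$ with $c>0$.
\end{theorem}
\begin{proof}
The equations of motion are
\[
\dot p=-\i\epsilon\bigl(p+\epsilon q\,\overline{g'(p)}\bigr),\qquad\dot q=-\i\bigl(q+\epsilon g(p)\bigr).
\]
For a graph $q=\zeta(p,\bar p)$ they give
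\[
\i E_\zeta=\zeta-\epsilon(p\,\partial_p\zeta-\bar p\,\partial_{\bar p}\zeta)+\epsilon g-\epsilon^2\bigl(\zeta\,\partial_p\zeta\,\overline{g'}-\bar\zeta\,\partial_{\bar p}\zeta\,g'\bigr).
\]
Let $\epsilon=1/k$, let $\sum\zeta_{lm}p^l\bar p^m$ be the Taylor series of $\zeta$, and suppose that $E_\zeta=o(|p|^k)$. Since $g'(0)=0$, the terms of degree $0$ and $1$ give $\zeta=\kO(|p|^2)$. The terms of degree $j$ in the last bracket then involve only coefficients of $\zeta$ and $g$ of degree less than $j$.

In the equation for $p^l\bar p^m$, the unknown $\zeta_{lm}$ has the factor $1-(l-m)/k$. This is nonzero for $l+m<k$. So the coefficients of $\zeta$ of degree less than $k$ are determined by $k$ and $g_2,\dots,g_{k-1}$. For $(l,m)=(k,0)$ the factor vanishes, and the equation becomes
\[
g_k=\gamma_k(g_2,\dots,g_{k-1})
\]
for a function $\gamma_k$ that does not depend on $\zeta$. We choose $g_k\in\{0,1\}$ inductively so that this equation fails for every $k\ge2$. This proves the first statement. The second follows because $W(w,\zeta(w))=\kO(\|w\|)$.
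\end{proof}

\appendix
\section{Sharp estimates in general systems}\label{a.gen}
The Hamiltonian structure was used only to construct $\zeta_0$ and $\Psi$. We record the corresponding result for general systems, to be compared with \cite[Theorem A.1]{KW}. Let $\kW=\R^n$, and let $\kZ_1\subset\kZ$ be real Banach spaces with norms $\tn\cdot\ge\|\cdot\|$. Assume:
\begin{itemize}
\item[(G1)] $W$ and $Z$ are real analytic and uniformly bounded on $\Omega\times\{z\in\kZ_1^\C:\tn z<\sigma_0\}$, with values in $\kW^\C$ and $\kZ^\C$ respectively.
\item[(G2)] There is a real analytic $\zeta_0:\Omega\to\kZ_1^\C$ with $\tn{\zeta_0}\le\sigma_0/8$ and $Z(w,\zeta_0(w))=0$, and $\partial_zZ(w,\zeta_0(w)):\kZ_1^\C\to\kZ^\C$ has an inverse of norm at most $K_0$.
\end{itemize}
If $W$, $Z$ and $\zeta_0$ depend on $\epsilon$, they are to be continuous at $\epsilon=0$ in the supremum norm. Define $c_*(\kU)$ as in Section \ref{ss.set}.

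\begin{theorem}
Assume (G1) and (G2). Let $\kU\subset\Omega$ be compact and symmetric, and let $0<c<c_*(\kU)$. Then there are $\rho,b>0$ such that, for small $\epsilon$, there is a real analytic $\zeta:\kU+\i\rho\to\kZ_1^\C$ with $\tn{\zeta-\zeta_0}=\kO(\epsilon)$ and
\[
\|E_\zeta(w)\|\le\e^{-c/\epsilon}\min\bigl(1,\|W(w,\zeta(w))\|\bigr)^{b/\epsilon}.
\]
\end{theorem}
\begin{proof}
Lemma \ref{l.dom} uses only the analyticity of $X$ and $M$ and their bounds. Properties (P1) and (P2) follow from (G1), (G2) and Cauchy's estimate. Hence Lemmas \ref{l.it} and \ref{l.flat} hold with the same proofs. The argument of Section \ref{ss.end}, with $\delta_0$ replaced by $1$, gives \eqref{e.graph}, which implies the claim.
\end{proof}

\end{document}
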